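\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}

\begin{document}

\title[An elementary proof of the Schinzel--Zassenhaus bound]
{An elementary proof of the Schinzel--Zassenhaus bound
with Dimitrov's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Dimitrov's theorem that a monic
irreducible non-cyclotomic integer polynomial of degree $n>1$ has a root
of modulus at least $2^{1/(4n)}$. We keep Dimitrov's integral power
series, but bound its Hankel determinants directly, by Cauchy's
determinant and the Cauchy--Schwarz inequality. No potential theory,
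conformal mapping or symmetrization is used. The same computation
reproves Dubinin's sharp inequality for hedgehogs, and raises the constant
$(\log 2)/4=0.1732\ldots$ to $0.2155\ldots$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to prove by elementary means the following
theorem of Dimitrov~\cite[Theorem~1]{dimitrov}, which settled the
conjecture of Schinzel and Zassenhaus~\cite{sz}.

\begin{thm}[Dimitrov]\label{main}
Let $P\in\Z[X]$ be monic and irreducible of degree $n\ge 1$, and neither
cyclotomic nor equal to $X$. Then some complex root of $P$ has modulus at
least $2^{1/(4n)}$.
\end{thm}

Dimitrov observes that, if $\alpha_1,\dots,\alpha_n$ are the roots of $P$,
then the series
\begin{equation}\label{series}
f(X)=\prod_{i=1}^n(1-\alpha_i^2X)^{1/2}(1-\alpha_i^4X)^{1/2}
\end{equation}
has integer coefficients. He then calls on two theorems. One is the
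rationality theorem of P\'olya and Bertrandias, which rests on the theory
of the transfinite diameter. The other is Dubinin's sharp
bound~\cite{dubinin} for the transfinite diameter of a \emph{hedgehog},
that is, a finite union of segments (\emph{spikes}) issuing from the
origin. That bound is proved by a desymmetrization method for harmonic
measure. Habegger~\cite{habegger} found an elementary substitute for it,
but with a weaker constant.

We use neither theorem. In their place we prove the following estimate
from scratch.

\begin{thm}\label{hankel}
Let $a_1,\dots,a_m\in\C^{\times}$ have modulus at most $\rho$, and put
\[
f(X)=\prod_{j=1}^m(1-a_jX)^{1/2}=\sum_{N\ge0}c_NX^N,
\qquad D_k=\det(c_{m+p+q})_{1\le p,q\le k}.
\]
Then $\limsup_{k\to\infty}|D_k|^{1/k^2}\le 4^{-1/m}\rho$.
\end{thm}

Here is the idea. Cauchy's formula bounds $D_k$ in terms of the Gram
determinant of $z,z^2,\dots,z^k$ on a hedgehog with $m$ spikes. Expanding
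by multilinearity assigns each \emph{exponent} $1,\dots,k$ to one spike.
There are only $m^k$ assignments, which is negligible on the scale
$e^{k^2}$. For each assignment the directions of the spikes cancel, and
what is left is an explicit product of Cauchy determinants. The
Cauchy--Schwarz inequality bounds this product, and the sharp constant
comes out as $1-\frac12+\frac13-\cdots=\log2$.

The proof of Theorem~\ref{main} occupies
Sections~\ref{arith}--\ref{conclusion}. Section~\ref{further}, which is
not needed for it, improves the constant and recovers Dubinin's
inequality. We do not treat the relative and holonomic extensions given
in~\cite{dimitrov}.

\medskip

{\it Attribution.} The series~\eqref{series}, its integrality, the use of
a hedgehog, and the deduction of Theorem~\ref{main} from the rationality
of $f$ are all due to Dimitrov. Proving rationality by making integer
Hankel determinants small is the classical method of Carlson and
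P\'olya~\cite{polya}. Cauchy's determinant is familiar as a Gram
determinant of powers from the standard proof of M\"untz's theorem. What
we contribute is the argument of Section~\ref{arch} and its consequences
in Section~\ref{further}.

\section{The $2$-adic ingredient: root squaring modulo $4$}\label{arith}

The congruence $A\equiv B \pmod 4$ below goes back to Smyth~\cite{smyth}
and Arnold~\cite{arnold}. We obtain it by lifting a congruence modulo $2$,
a standard device; compare~\cite[Lemma~2.1]{hao}.

\begin{lemma}[Dimitrov]\label{integral}
Let $\alpha_1,\dots,\alpha_n$ be the roots of a monic integer polynomial,
and put $A=\prod_i(1-\alpha_i^2X)$ and $B=\prod_i(1-\alpha_i^4X)$. Then
$f=\sqrt{AB}$ lies in $1+X\Z[[X]]$.
\end{lemma}

\begin{proof}
For $G=U(X^2)+XV(X^2)\in\Z[X]$ put $G^\sharp=U(X)^2-XV(X)^2$, so that
$G^\sharp(X^2)=G(X)G(-X)$. The formula shows that $G^\sharp\equiv G\pmod 2$,
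and that $G^\sharp$ modulo $4$ depends only on $G$ modulo $2$. Hence
$G^{\sharp\sharp}\equiv G^\sharp\pmod 4$. For $G=\prod_i(1-\alpha_iX)$ we
have $G^\sharp=A$ and $G^{\sharp\sharp}=B$. Therefore
$Y=(B-A)/(4A)$ lies in $X\Z[[X]]$. The equation $h=Y-h^2$ determines,
coefficient by coefficient, a series $h\in X\Z[[X]]$. Then
$(1+2h)^2=1+4Y=B/A$, so $f=A\cdot(1+2h)$.
\end{proof}

\section{The Archimedean ingredient: colourings and Cauchy's determinant}
\label{arch}

Fix $m\ge1$. A \emph{colouring} is a map
$\chi:\{1,\dots,k\}\to\{1,\dots,m\}$. We attach to it the product
\[
\Pi(\chi)=\prod_{\substack{p<q\\ \chi(p)=\chi(q)}}\frac{q-p}{q+p},
\]
and we write $\Pi_k$ for the largest value of $\Pi(\chi)$.

\begin{lemma}\label{colour}
We have $\limsup_{k\to\infty}\Pi_k^{1/k^2}\le2^{-1/m}$.
\end{lemma}

\begin{proof}
Fix $\chi$. For $l\ge1$, let $T_l$ be the sum of $(p/q)^l$ over the pairs
$p<q$ with $\chi(p)=\chi(q)$. The functions
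$\varphi_p=p^{-l}\,\one_{[0,p^{2l}]}$ in $L^2(0,\infty)$ satisfy
$\langle\varphi_p,\varphi_q\rangle=(p/q)^l$ for $p\le q$. Put
$v_j=\sum_{\chi(p)=j}\varphi_p$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
k+2T_l=\sum_{j=1}^m\|v_j\|^2\ \ge\ \frac1m\Big\|\sum_{j=1}^m v_j\Big\|^2
=\frac1m\Big(2\sum_{q=1}^k\sum_{p=1}^q(p/q)^l-k\Big).
\end{equation}
The inner sum is at least $\int_0^q(t/q)^l\,dt=q/(l+1)$, and so
\[
T_l\ge\frac{k^2}{2m(l+1)}-k.
\]
Now $\log\frac{q+p}{q-p}=\sum_{l\text{ odd}}\frac2l\,(p/q)^l$. All terms
being non-negative, we get for every $L\ge 1$
\begin{equation}\label{logpi}
-\log\Pi(\chi)=\sum_{l\text{ odd}}\frac2l\,T_l
\ \ge\ \frac{k^2}{m}\sum_{\substack{l\le L\\ l\text{ odd}}}
\Big(\frac1l-\frac1{l+1}\Big)-2Lk.
\end{equation}
The right side does not depend on $\chi$. Divide by $k^2$, let
$k\to\infty$, and then let $L\to\infty$; the last sum tends to $\log2$.
\end{proof}

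Let $\omega_1,\dots,\omega_m$ be distinct points of the unit circle, and
let $\K$ be the union of the spikes $\{\omega_jt:0<t\le1\}$. Give each
spike the measure $d\mu=dt/t$. Then $z^p\in L^2(\K,\mu)$ for all $p\ge1$.

\begin{propo}\label{gram}
If $w$ is a measurable function on $\K$ with $|w|\le M$, then
\[
\Big|\det\Big(\int_\K z^{p+q}\,w\,d\mu\Big)_{1\le p,q\le k}\Big|
\le M^k\,m^{2k}\,\Pi_k^2.
\]
\end{propo}

\begin{proof}
For $u_1,\dots,u_k\in L^2(\K)$, let $[u_1,\dots,u_k]\in L^2(\K^k)$ be the
function $(z_1,\dots,z_k)\mapsto (k!)^{-1/2}\det(u_p(z_q))$. Expanding
both determinants gives Andr\'eief's identity
\begin{equation}\label{andreief}
\int_{\K^k}[u_1,\dots,u_k]\,[g_1,\dots,g_k]\,d\mu^{k}
=\det\Big(\int_\K u_p\,g_q\,d\mu\Big)_{p,q}.
\end{equation}
Put $W=[z,z^2,\dots,z^k]$. With $u_p=z^p$ and $g_q=z^qw$, the integrand
in~\eqref{andreief} is $W^2\,w(z_1)\cdots w(z_k)$. So the determinant to
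be estimated has modulus at most $M^k\|W\|^2$.

Let $\one_j$ be the indicator function of the $j$th spike. Since
$z^p=\sum_jz^p\one_j$, multilinearity gives
\[
W=\sum_\chi W_\chi,\qquad
W_\chi=[z\one_{\chi(1)},\,z^2\one_{\chi(2)},\,\dots,\,z^k\one_{\chi(k)}],
\]
where the sum runs over the $m^k$ colourings. By~\eqref{andreief} with
$g_q=\overline{u_q}$, the number $\|W_\chi\|^2$ is the determinant whose
$(p,q)$ entry is
\[
\frac{\omega_j^{\,p-q}}{p+q}\quad\text{if }\chi(p)=\chi(q)=j,
\qquad\qquad 0\quad\text{if }\chi(p)\ne\chi(q).
\]
The factor $\omega_{\chi(p)}^{p}$ of row $p$ cancels the factor
$\omega_{\chi(p)}^{-p}$ of column $p$. What remains splits into one block
for each colour class $S$, and Cauchy's determinant evaluates that block:
\[
\det\Big(\frac1{p+q}\Big)_{p,q\in S}
=\prod_{p\in S}\frac1{2p}\ \prod_{\substack{p,q\in S\\ p<q}}
\Big(\frac{q-p}{q+p}\Big)^2 .
\]
Thus $\|W_\chi\|\le\Pi(\chi)$, and by the triangle inequality
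\begin{equation}\label{wedge}
\|W\|\le m^k\,\Pi_k. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}]
Dividing every $a_j$ by $\rho$ divides $D_k$ by $\rho^{k(k+m+1)}$, so we
may take $\rho=1$. Choose the $m$ distinct points $\omega_j$ so as to
include all the directions $a_i/|a_i|$. With principal square roots,
$f(x)$ is holomorphic outside the $m$ rays $\{s/\omega_j:s\ge1\}$ and
extends continuously to each side of each ray. Moreover
$|f(x)/x^m|\le2^m$ for $|x|\ge1$.

For $N\ge1$, start from
\[
c_{m+N}=\frac1{2\pi i}\oint_{|x|=1/2}\frac{f(x)}{x^m}\;x^{-N}\,\frac{dx}x ,
\]
and push the contour out to the circle $|x|=T$, with a detour along the two
sides of each ray. The circle contributes $O(T^{-N})$. Letting
$T\to\infty$ and substituting $x=1/z$ on the rays, we obtain
\begin{equation}\label{moments}
c_{m+N}=\int_\K z^N\,w(z)\,d\mu\qquad(N\ge1),
\end{equation}
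where $2\pi i\,w(z)$ is the jump of $f(x)/x^m$ across the ray at $x=1/z$.
In particular $|w|\le2^m$. Proposition~\ref{gram} gives
$|D_k|\le(2^mm^2)^k\,\Pi_k^2$, and Lemma~\ref{colour} finishes the proof.
\end{proof}

\section{Joining the two: Kronecker's criterion}\label{conclusion}

For completeness we include the usual proof of the criterion.

\begin{lemma}[Kronecker]\label{kronecker}
Let $u_0,u_1,\ldots\in\Q$. If $\Delta_k=\det(u_{p+q})_{0\le p,q<k}$
vanishes for all large $k$, then $\sum u_NX^N$ is a rational function.
\end{lemma}

\begin{proof}
Set $\Delta_0=1$, and let $r$ be the largest index with $\Delta_r\ne0$.
Then we can choose $b_0,\dots,b_{r-1}$ so that
$e_i=u_{i+r}+\sum_{h<r}b_hu_{i+h}$ vanishes for $0\le i<r$. It suffices to
show that all the $e_i$ vanish. If not, let $e_s$ be the first non-zero
one, so that $s\ge r$. Column operations in $\Delta_{s+1}$ turn the
$(p,q)$ entry into $e_{p+q-r}$ for all $q\ge r$. This new entry is $0$
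when $p+q<r+s$, and is $e_s$ when $p+q=r+s$. Hence
$\Delta_{s+1}=\pm\Delta_r\,e_s^{\,s-r+1}\ne0$, against the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be a counterexample of least degree $n$. Let
$\alpha_1,\dots,\alpha_n$ be its roots and $R=\max_i|\alpha_i|$. The roots
are neither zero nor roots of unity, and $1\le R<2^{1/(4n)}$, the lower
bound coming from $|P(0)|\ge1$. The $\alpha_i^2$ are distinct. Indeed,
otherwise $\alpha_1^2$ would have degree $n/2$, and as $R^2<2^{1/(2n)}$
its minimal polynomial would be a smaller counterexample.

Apply Theorem~\ref{hankel} to the series~\eqref{series}, with $m=2n$ and
$\rho=R^4$. Since $4^{-1/m}\rho=2^{-1/n}R^4<1$, we have $D_k\to0$. The
$D_k$ are integers by Lemma~\ref{integral}, so they vanish for all large
$k$. By Lemma~\ref{kronecker} with $u_N=c_{m+2+N}$, the function $f$ is
rational.

Every root of $AB=f^2$ therefore has even multiplicity. The roots of $A$
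are simple, so each of them is a root of $B$. In other words, the
$n$-element set $E=\{\alpha_1^2,\dots,\alpha_n^2\}$ is contained in
$\{\beta^2:\beta\in E\}$, and by counting the two sets are equal. Thus
$\alpha_1^2,\alpha_1^4,\alpha_1^8,\ldots$ all lie in the finite set $E$.
So $\alpha_1$ is a root of unity, a contradiction.
\end{proof}

\section{Further results and comparisons}\label{further}

\subsection{A larger constant}
Half of the spikes need only have length $R^2$ rather than $R^4$, and the
method can take advantage of this.

\begin{thm}\label{better}
In Theorem~\ref{main} one may replace $2^{1/(4n)}$ by $e^{\gamma/n}$,
where $\gamma=0.2155\ldots$ is the positive root of
$\gamma^2+3\gamma=\log2$.
\end{thm}

\begin{proof}
Write $R=e^\lambda$ and $m=2n$. By the argument of
Section~\ref{conclusion}, it is enough to show that $D_k\to0$ when
$0\le n\lambda<\gamma$.

Take a spike of length $R^2$ in the direction of each $\alpha_i^2$, and
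one of length $R^4$ in the direction of each $\alpha_i^4$. Let $\K$ be
their disjoint union, with measure $|dz|/|z|$. The lengths are
$\rho_j=e^{(3+\varepsilon_j)\lambda}$, where $\varepsilon_j=\pm1$ and
$\sum_j\varepsilon_j=0$. Formula~\eqref{moments} still holds with a
bounded $w$: if several spikes share a direction, put the jump on a
longest one and set $w=0$ on the others. In the proof of
Proposition~\ref{gram}, each non-zero entry of the determinant
$\|W_\chi\|^2$ gains a factor $\rho_j^{p+q}$. Hence
\begin{equation}\label{weighted}
|D_k|\le e^{O(k)}\max_\chi\ \Pi(\chi)^2\prod_{p=1}^k\rho_{\chi(p)}^{2p}.
\end{equation}

Take $l=1$ in the proof of Lemma~\ref{colour}, and put
$\delta_j=v_j-\frac1m\sum_iv_i$. The two sides of the inequality
in~\eqref{cs} differ by exactly $\sum_j\|\delta_j\|^2$. Keeping this term
in~\eqref{logpi} gives, uniformly in $\chi$,
\[
2\log\Pi(\chi)\le-\frac{\log2}{n}\,k^2-2\sum_j\|\delta_j\|^2+o(k^2).
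\]
The function $\psi=\one_{[0,k^2]}$ has norm $k$, and
$\langle\varphi_p,\psi\rangle=p$ for $p\le k$. Using
$\sum_j\varepsilon_j=0$, we find
\begin{align*}
\sum_p2p\log\rho_{\chi(p)}
&=3\lambda k(k+1)+2\lambda\sum_j\varepsilon_j\langle\delta_j,\psi\rangle\\
&\le3\lambda k(k+1)+2\lambda k\sum_j\|\delta_j\|.
\end{align*}
Add these two estimates, and use
$2\lambda k\|\delta_j\|-2\|\delta_j\|^2\le\lambda^2k^2/2$ for each of the
$2n$ values of $j$. Then~\eqref{weighted} yields
\[
\limsup_{k\to\infty}\frac{\log|D_k|}{k^2}
\le3\lambda+n\lambda^2-\frac{\log2}n<0. \qedhere
\]
\end{proof}

\subsection{Dubinin's inequality}
Return to the hedgehog $\K$ of Section~\ref{arch}, with $m$ unit spikes,
and let $d$ be the transfinite diameter of its closure. Dubinin's
inequality is $d\le4^{-1/m}$. To recover it we use Fekete's classical
bound $\sup_\K|g|\ge d^{\deg g}$ for monic polynomials $g$
(see~\cite[\S5.5]{ransford}).

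Let $\Gamma_k=\|[z,\dots,z^k]\|^2$ be the Gram determinant of
$z,\dots,z^k$, with $\Gamma_0=1$. Gram--Schmidt orthogonalization gives a
monic $g$ of degree $k$ with $\|g\|^2=\Gamma_k/\Gamma_{k-1}$. Expanding
$g$ in Legendre polynomials on each spike, and using $dt\le dt/t$, shows
that $\sup_\K|g|\le(k+1)\|g\|$. So
$d^{2k}\le(k+1)^2\,\Gamma_k/\Gamma_{k-1}$. Multiplying these inequalities
and using~\eqref{wedge}, we get
\[
d^{k(k+1)}\le(k+1)!^2\,m^{2k}\,\Pi_k^2 ,
\]
and Lemma~\ref{colour} gives $d\le4^{-1/m}$. This argument does not
identify the cases of equality, as Dubinin's does.

\subsection{Earlier work}
The closest predecessor of Section~\ref{arch} is Habegger's
paper~\cite{habegger}; see also the thesis~\cite{philippou}, and the
development for more general trees by Habegger and Schmidt~\cite{hs}.
Habegger bounds the transfinite diameter of a hedgehog through Vandermonde
matrices, grouping the \emph{points} into packets and separating the
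packets by Fischer's inequality. The resulting constant is not sharp. Here
we group the \emph{exponents} instead, which costs only the factor $m^k$
and leaves determinants that can be evaluated exactly.

Constants larger than $\gamma$ are known for special classes of
polynomials. Dubickas~\cite{dubickas} obtained $0.3096\ldots$
asymptotically in the non-reciprocal case. Pritsker~\cite{pritsker}
obtained about $0.4407$ for reciprocal polynomials with no root on the
unit circle. For arbitrary $P$ we know of no earlier improvement on
$(\log2)/4$. The proof of Theorem~\ref{better} exploits the slack
in~\eqref{cs} only for $l=1$, and we do not expect $\gamma$ to be the
limit of the method.

\end{document}
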